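\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\np}{\nabla_{\parallel}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[A supercritical problem without symmetries]{Positive solutions to a supercritical elliptic problem which concentrate along a thin hole, without symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\D_\epsilon$ be obtained from a bounded smooth domain in $\R^N$ by removing the $\epsilon$-neighborhood of a closed submanifold $M$ of codimension $n\ge3$. We study
\[
-\Delta u=Q(x)u^p\quad\text{in }\D_\epsilon,\qquad u=0\quad\text{on }\partial\D_\epsilon,
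\]
with no symmetry assumption. For $p=\frac{n+2}{n-2}$ and $n\ge4$ we find positive solutions which concentrate and blow up along $M$, provided that a weighted mean curvature vector of $M$ does not vanish. This condition is necessary for solutions of the type we construct. For $p>\frac{n+2}{n-2}$, outside a discrete set, we find such solutions for every $M$. The radius $\epsilon$ has to avoid a set whose measure in $(0,s)$ is smaller than any power of $s$. No radius has to be avoided if $M$ is an orbit of a symmetry group of the problem.
\end{abstract}
\maketitle

\section{Introduction}

Let $\D$ be a bounded smooth domain in $\R^N$. Let $M\subset\D$ be a smooth compact submanifold without boundary, of dimension $k\ge0$ and codimension $n:=N-k\ge3$, and let $Q\in C^\infty(\overline\D)$ be positive. This paper deals with the problem
\[
(\wp_\epsilon)\qquad
\begin{cases}
-\Delta u=Q(x)u^p&\text{in }\D_\epsilon:=\{x\in\D:\dist(x,M)>\epsilon\},\\
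u>0&\text{in }\D_\epsilon,\\
u=0&\text{on }\partial\D_\epsilon,
\end{cases}
\]
for $p\ge p_*:=\frac{n+2}{n-2}$. These exponents are supercritical in $\R^N$ as soon as $k\ge1$.

For $Q\equiv1$ and $p\ge\frac{N+2}{N-2}$ there is no solution in a starshaped domain \cite{po}. Nontrivial topology restores existence at the critical exponent \cite{bc}, but need not do so above it \cite{pa}. If $M$ is a point and $Q\equiv1$, problem $(\wp_\epsilon)$ was solved for small $\epsilon$ by Coron \cite{co} when $p=p_*$, and by del Pino and Wei \cite{dw} when $p>p_*$ avoids a certain sequence.

Clapp, Faya and Pistoia \cite{cfp} solved it for all small $\epsilon$ when $M$ is a point, $p=p_*$, and $Q$ is a $C^2$ weight with $\nabla Q\ne0$ at that point. Through Hopf maps they obtained solutions for $Q\equiv1$ when $M$ is a round sphere in certain symmetric domains. Kim and Pistoia \cite{kp} treated products of spheres in domains of revolution, for $p=p_*$ and $n\ge4$, and also found sign changing solutions. They asked whether a positive solution, and many sign changing ones, exist for a general $M$, both for $p=p_*$ and for $p>p_*$ outside a resonant sequence. To our knowledge, the results available for $k\ge1$ all use a symmetry which turns $(\wp_\epsilon)$ into an $n$-dimensional problem; see \cite{cp}. Our aim is to find positive solutions without any symmetry.

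We need some notation. Points near $M$ are written $x=y+z$, with $y\in M$ and $z$ in the normal space $N_yM$. Let $H$ be the trace of the second fundamental form of $M$, and define the normal field
\[
\cH:=\frac{2}{n-2}\,H+\frac{\nabla^\perp Q}{Q}\qquad\text{on }M.
\]
The standard bubbles in $\R^n$ are
\[
U_{\delta,\xi}(z):=[n(n-2)]^{\frac{n-2}4}\Big(\frac{\delta}{\delta^2+|z-\xi|^2}\Big)^{\frac{n-2}2}.
\]
We call $\mathcal E\subset(0,1)$ \emph{sparse} if the outer measure of $\mathcal E\cap(0,s)$ is $O(s^m)$ as $s\to0$, for every $m$. Our main result is the following.

\begin{theorem}\label{t1}
Let $n\ge4$ and $p=p_*$, and assume that $\cH$ does not vanish on $M$. There is a sparse set $\mathcal E$ such that $(\wp_\epsilon)$ has a solution $u_\epsilon$ for every small $\epsilon\notin\mathcal E$. As $\epsilon\to0$ these solutions tend to zero uniformly away from $M$, and near $M$
\[
u_\epsilon(y+z)=\big(1+O(\epsilon^{\frac1{n-1}}+|z|)\big)\,Q(y)^{-\frac{n-2}4}\Big(1-\frac{\epsilon^{n-2}}{|z|^{n-2}}\Big)U_{\delta(y),\xi(y)}(z),
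\]
where $\delta=C_n|\cH|^{-\frac1{n-1}}\epsilon^{\frac{n-2}{n-1}}$, $\xi=-\delta\,\cH/|\cH|$, and $C_n>0$ depends only on $n$.
\end{theorem}

For $k=0$ the hypothesis is the condition $\nabla Q\neq0$ of \cite{cfp}. For $Q\equiv1$ it says that the mean curvature vector has no zeros. This holds for every closed curve with nonvanishing curvature, for every submanifold of a round sphere, and for generic $M$ if $2k<N$. In contrast with the concentration results at higher critical exponents in \cite{dmm,demm,dmp}, $M$ does not have to satisfy any equation or nondegeneracy condition.

Above $p_*$ the bubble is replaced by the profile in the next statement, which is due to del Pino and Wei \cite{dw}.

\begin{proposition}\label{pdw}
Let $n\ge3$ and $p>p_*$. The equation $-\Delta V=V^p$ in $\{\zeta\in\R^n:|\zeta|>1\}$ has a positive radial solution which vanishes on $|\zeta|=1$ and is $O(|\zeta|^{2-n})$ at infinity. There is a sequence $p_j\to\infty$ such that, if $p\ne p_j$ for all $j$, the equation $-\Delta\phi=pV^{p-1}\phi$ has no nontrivial solution which vanishes on $|\zeta|=1$ and is $O(|\zeta|^{2-n})$ at infinity.
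\end{proposition}

\begin{theorem}\label{t2}
Let $n\ge3$, $p>p_*$ and $p\neq p_j$ for all $j$. For arbitrary $\D$, $M$ and $Q$ there is a sparse set $\mathcal E$ such that $(\wp_\epsilon)$ has a solution $u_\epsilon$ for every small $\epsilon\notin\mathcal E$. As $\epsilon\to0$ these solutions tend to zero uniformly away from $M$, and near $M$
\[
u_\epsilon(y+z)=\big(1+O(|z|^{1/2})\big)\,(\epsilon^2Q(y))^{-\frac1{p-1}}\,V(z/\epsilon).
\]
\end{theorem}

The set $\mathcal E$ comes from resonances along $M$. They disappear in the homogeneous case.

\begin{theorem}\label{t3}
Suppose that $\D$ and $Q$ are invariant under a closed subgroup $\Gamma$ of $O(N)$ and that $M$ is a $\Gamma$-orbit. Then Theorems \ref{t1} and \ref{t2} hold with $\mathcal E=\emptyset$ and with $\Gamma$-invariant solutions.
\end{theorem}

For $k=0$, $n\ge4$ and smooth $Q$ this recovers the main theorem of \cite{cfp}. If $Q\equiv1$, every orbit of positive dimension satisfies the hypothesis of Theorem \ref{t1}, because $|H|$ is constant and $\R^N$ has no closed minimal submanifolds. Proposition \ref{pnec} shows that neither $p\ge p_*$ nor $\cH\ne0$ can be dropped for solutions of the type constructed here. We do not treat the case $n=3$, $p=5$, and we do not know whether $\mathcal E$ can always be taken empty.

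The general scheme is to build approximate solutions of arbitrarily high order and to invert the linearized operator for most $\epsilon$. It goes back to Malchiodi and Montenegro \cite{mm}. We follow the form given to it by Pacard, Pacella and Sciunzi \cite{pps}, who solved the equation \emph{inside} a thin tube for $p<p_*$, also outside a sparse set. The reduced energy \eqref{F} is the one found in \cite{cfp}, and weighted spaces like those in Section 3 appear in \cite{mp}. The main new difficulty occurs for $p=p_*$. The reduced energy has a saddle point, so the dilations and translations of the bubble resonate too, and the corresponding eigenvalues depend on $\epsilon$ through a lower order term. Proposition \ref{pmon} shows that all small eigenvalues nevertheless move in the same direction.

In Section 2 we solve the problem in each normal fiber, and in Section 3 we build the approximate solutions. Section 4 contains the analysis of the small eigenvalues and the proofs of the theorems. The last section discusses the hypotheses.

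\section{The reduction in the normal fibers}

Set $r:=\dist(x,M)$, and fix $r_0>0$ such that $\{r\le4r_0\}$ is a tubular neighborhood of $M$ contained in $\D$. Let $A_z$ be the shape operator and
\[
J:=\det(I-A_z)=1-H\cdot z+O(r^2),\qquad P:=(I-A_z)^{-2}.
\]
We write $\np$ for the derivative along $M$, with $z$ transported by the normal connection. Then $dx=J\,dz\,dy$ and $|\nabla w|^2=|\nabla_zw|^2+P\np w\cdot\np w$.

Choose a smooth positive function $a$ on $\overline\D$ which equals $J^{-1/2}Q(y)^{-1/(p-1)}$ for $r\le3r_0$. There $a^2dx=dz\,d\mu$, where $d\mu:=Q(y)^{-2/(p-1)}dy$. Given $h>0$, the substitution $u=h^{-2/(p-1)}aw$ turns our equation into
\begin{equation}\label{eqw}
\mathcal Aw:=-h^2a^{-1}\Delta(aw)=Kw^p,\qquad K:=Qa^{p-1}.
\end{equation}
With $\zeta:=z/h$ we have, for $r\le3r_0$,
\begin{equation}\label{split}
\mathcal A=-\Delta_\zeta-h^2\mathcal T,\qquad \mathcal Tw:=\operatorname{div}_\parallel(P\np w)+\frac{\Delta a}{a}\,w,
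\end{equation}
where $-\operatorname{div}_\parallel$ is the adjoint of $\np$ for $dz\,d\mu$. Moreover $K=1+O(r)$, and $K=1+\cH\cdot z+O(r^2)$ if $p=p_*$.

We treat both existence theorems together, taking $h:=\epsilon^\alpha$ and
\[
\begin{array}{llll}
\text{Case I (Theorem \ref{t1}):}&\alpha=\frac{n-2}{n-1},&\sigma=\frac32,&\tau=h;\\[2pt]
\text{Case II (Theorem \ref{t2}):}&\alpha=1,&\sigma=\frac12,&\tau=1.
\end{array}
\]
In both cases $h^\sigma=\tau h^{1/2}$, $\sigma+\frac12\le\min\{2,n-2\}$ and $h^2\le\epsilon\le h$. We set
\[
t:=\frac rh,\quad\rho:=\frac\epsilon h,\quad\kappa:=1-\Big(\frac\rho t\Big)^{n-2},\quad
\omega:=\kappa(1+t)^{2-n},\quad\nu:=(1+t)^{\sigma-n-2}.
\]
Since $(n-2)p\ge n+2$,
\begin{equation}\label{gain}
(h+r)^\sigma\omega^p\le h^\sigma\nu .
\end{equation}
Let $E:=\{(y,\zeta):\zeta\in N_yM,\ |\zeta|>\rho\}$. Let $\chi=\chi(r)\in[0,1]$ be a cut-off function equal to $1$ for $r\le r_0$ and to $0$ for $r\ge2r_0$. We regard $\chi K$ as a function on all of $E$.

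A vector field is called \emph{admissible} if it is the horizontal lift of a smooth field on $M$, an infinitesimal rotation of the fibers depending smoothly on $y$, or
\[
S:=\epsilon\partial_\epsilon+z\cdot\nabla_z .
\]
These fields annihilate $\kappa$. When they act on functions on $\D_\epsilon$, we multiply their spatial part by a fixed cut-off function of $r$, equal to $1$ for $r\le3r_0$ and supported in $r<4r_0$. Given a weight $\varpi>0$ we write
\[
f=\cO(\varpi)
\]
if $|X_1\cdots X_lf|\le C\varpi$ for any $l\ge0$ and any admissible fields $X_1,\dots,X_l$, with $C$ independent of $\epsilon$. The symbol $O$ keeps its usual meaning. If $f=\cO(\varpi)$ and $f\ge c\varpi$, then $f^q=\cO(\varpi^q)$ for every real $q$. Thus the lack of smoothness of $u^p$ at $u=0$ does no harm. We denote by $C_\varpi$ the space of continuous functions on a fiber with $|f|_\varpi:=\sup|f|/\varpi<\infty$.

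In a local orthonormal frame of $NM$ write $\zeta=\rho\,\Omega\varsigma$, with $\Omega\in O(n)$ and $|\varsigma|>1$. The admissible fields then become derivatives with respect to the parameters $(y,\Omega,\log\epsilon)$, at fixed $\varsigma$. Our weights change by bounded factors when $\log\epsilon$ ranges over a unit interval. Hence the implicit function theorem, applied in the spaces $C_\varpi$ to maps with uniformly bounded derivatives and uniformly invertible linearization, gives estimates in the sense of $\cO$. By local uniqueness, the functions it produces do not depend on the frame.

Let $G$ be the Dirichlet Green operator of $-\Delta_\zeta$ in the fibers of $E$. On radial functions,
\begin{equation}\label{rad}
Gg(t)=\frac1{n-2}\int_\rho^\infty\kappa(\min\{t,s\})\max\{t,s\}^{2-n}g(s)s^{n-1}ds .
\end{equation}
So $G\nu\le C\omega$. The maximum principle and the gradient estimate on balls of radius $t/4$ give
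\begin{equation}\label{G}
g=\cO(\nu)\quad\Longrightarrow\quad Gg=\cO(\omega),\qquad t\nabla_\zeta Gg=\cO(\omega/\kappa).
\end{equation}

In Case I we also use the weights
\[
\nu_1:=t^{1-n}(1+t)^{-3/2},\qquad\omega_1:=\kappa\,t^{3-n}(1+t)^{-1},\qquad\omega_2:=t^{-1}(1+t)^{3-n}.
\]
As $n\ge4$, formula \eqref{rad} shows that \eqref{G} holds with $(\nu_1,\omega_1)$ in place of $(\nu,\omega)$. In this case $\rho^{n-2}=h$, so
\begin{equation}\label{rel}
h^{1/2}\le\rho,\qquad1-\kappa=ht^{2-n}\le\rho/t,\qquad h\omega_1\le C\rho\,\omega,\qquad\nu\le\nu_1 .
\end{equation}
For $\theta=(d,\xi)\in(0,\infty)\times\R^n$ we write $U=U_\theta(\zeta)$ and $Z_i:=\partial_{\theta_i}U$, $i=0,\dots,n$. Recall (see \cite{rey}) that the $Z_i$ span the kernel of $-\Delta-pU^{p-1}$ in $D^{1,2}(\R^n)$. The associated quadratic form is coercive on the functions which are $L^2$-orthogonal to $U^p$ and to all $U^{p-1}Z_i$.

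The reduced energy at the point $y$ is
\begin{equation}\label{F}
F(\theta):=\gamma_1\Big(\frac d{d^2+|\xi|^2}\Big)^{n-2}-\gamma_2\,\cH(y)\cdot\xi,
\end{equation}
where $\gamma_1:=\frac{n-2}2|\mathbb S^{n-1}|[n(n-2)]^{\frac{n-2}2}$ and $\gamma_2:=\frac1{p+1}\int_{\R^n}U^{p+1}$. Its only critical point is $\theta_0=(d_0,\xi_0)$, with
\[
d_0=\Big(\frac{(n-2)\gamma_1}{2^{n-2}\gamma_2|\cH|}\Big)^{\frac1{n-1}},\qquad\xi_0=-d_0\frac{\cH}{|\cH|}.
\]
Up to a positive factor, the Hessian $F'':=F''(\theta_0)$ equals $\left(\begin{smallmatrix}-1&1\\1&n-2\end{smallmatrix}\right)$ in the variables $(d,\xi\cdot\xi_0/d_0)$, and $-I$ in the remaining ones. So it is invertible.

\begin{lemma}\label{llin}
In Case I let $\theta$ lie in a compact set and let $\epsilon$ be small. For $g\in C_{\nu_1}$ and $e\in\R^{n+1}$ there is a unique $(\phi,\mathbf c)\in C_{\omega_1}\times\R^{n+1}$ such that
\begin{equation}\label{lin}
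-\Delta\phi-pU^{p-1}\phi=g+\sum_ic_iU^{p-1}Z_i\quad\text{in }t>\rho,\qquad\int\phi\,U^{p-1}Z_j=e_j .
\end{equation}
It satisfies $|\phi|_{\omega_1}+|\mathbf c|\le C(|g|_{\nu_1}+|e|)$, with $C$ independent of $\epsilon$.
\end{lemma}

\begin{proof}
By the Fredholm alternative it suffices to prove the estimate. Testing with $\kappa Z_j$, and using that $\kappa$ is harmonic, we get
\begin{equation}\label{mult}
\sum_ic_i\int\kappa\,U^{p-1}Z_iZ_j=-\int\kappa\,gZ_j-2\int\phi\,\nabla\kappa\cdot\nabla Z_j .
\end{equation}
Direct integration gives
\begin{equation}\label{small}
\int_{t>\rho}\big((1-\kappa)\nu_1|Z_j|+\omega_1|\nabla\kappa||\nabla Z_j|\big)\le Ch\rho^{3-n}=C\rho .
\end{equation}
The matrix $\mathsf m_{ij}:=\int_{\R^n}U^{p-1}Z_iZ_j$ is positive definite, so $|\mathbf c|\le C(|g|_{\nu_1}+\rho|\phi|_{\omega_1})$.

Suppose that $|\phi|_{\omega_1}=1$ while $\epsilon$, $|g|_{\nu_1}$ and $e$ tend to zero. A subsequence converges locally uniformly in $\R^n\setminus\{0\}$ to a solution of $-\Delta\phi=pU^{p-1}\phi$ bounded by $t^{3-n}(1+t)^{-1}$. Its singularity is removable and it is orthogonal to all $U^{p-1}Z_j$, so it is zero. Since $U^{p-1}\omega_1\le Ct^2(1+t)^{-7/2}\nu_1$, it follows that $|U^{p-1}\phi|_{\nu_1}\to0$. Applying $G$ to \eqref{lin} we get $|\phi|_{\omega_1}\to0$, a contradiction.
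\end{proof}

\begin{proposition}\label{pfib}
Let $f=\cO(h^\sigma\nu)$ on $E$. For small $\epsilon$ the equation $v=G(\chi Kv^p+f)$ has a solution $v=v[f]$ such that
\[
v=\kappa U_{\theta_0}+\cO(\rho\,\omega)\ \text{ in Case I},\qquad v=V+\cO(h^{1/2}\omega)\ \text{ in Case II}.
\]
In particular $v=\cO(\omega)$ and $v\ge c\,\omega$. If $\tilde f-f=\cO(h^s\nu)$ with $s\ge\sigma$, then $v[\tilde f]-v[f]=\cO(h^s\tau^{-1}\omega)$.
\end{proposition}

\begin{proof}
In both cases we obtain $v\in C_\omega$ as a function of the parameters and of $f/\tau$, for $|f/\tau|_\nu$ below a fixed constant, with uniformly bounded derivatives of all orders. This gives the last assertion.

\emph{Case II.} The function $V$ is comparable to $\omega$. The operator $\phi\mapsto G(pV^{p-1}\phi)$ is compact in $C_\omega$, and $1$ is not an eigenvalue by Proposition \ref{pdw}. Since $(\chi K-1)\omega^p=\cO(h^{1/2}\nu)$, the implicit function theorem applies.

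\emph{Case I.} For $\theta$ near $\theta_0$ we first solve
\begin{equation}\label{proj}
-\Delta v=\chi Kv^p+f+h\sum_ic_iU^{p-1}Z_i,\qquad v=\kappa U+h\phi .
\end{equation}
We have $\Delta(\kappa U)=-\kappa U^p-2h\nabla t^{2-n}\cdot\nabla U$. So \eqref{proj} is the equation in \eqref{lin} with $g=g_\theta+\mathcal R(\phi)+f/h$, where
\begin{align*}
g_\theta&:=\big[\cH\cdot\zeta-(p-1)t^{2-n}\big]U^p-2\nabla t^{2-n}\cdot\nabla U=\cO(\nu_1),\\
h\mathcal R(\phi)&:=\big[(\chi K-1-\cH\cdot z)\kappa^p+(\kappa^p-1)\cH\cdot z+\kappa^p-1+p(1-\kappa)\big]U^p\\
&\quad+\chi K\big[v^p-(\kappa U)^p-p(\kappa U)^{p-1}h\phi\big]+p(\chi K\kappa^{p-1}-1)U^{p-1}h\phi .
\end{align*}
Let $\phi$ range over a bounded subset of $C_{\omega_1}$. The first bracket is $\cO((ht)^{3/2}+h^2t^{3-n}+h^2t^{4-2n})$. Since $|h\phi|\le C\rho\,\kappa U$ by \eqref{rel}, the second one is at most $Ch\rho\,\omega^{p-1}\omega_1$. Finally, $\chi K\kappa^{p-1}-1=\cO(ht+ht^{2-n})$. Therefore $|\mathcal R(\phi)|_{\nu_1}\le C\rho$. The same computation bounds by $C\rho$ each derivative of $\mathcal R$ with respect to $\phi$, $\theta$ and the parameters.

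Lemma \ref{llin}, with $e=0$, and the contraction principle now give a solution $(\phi,\mathbf c)$ of \eqref{proj}. It depends on $\theta$, on the parameters and on $f/h$, for $|f/h|_{\nu_1}\le1$, with uniformly bounded derivatives.

To compute $\mathbf c$, observe that in the sense of distributions
\[
(\Delta+pU^{p-1})(t^{2-n}U)=(p-1)t^{2-n}U^p+2\nabla t^{2-n}\cdot\nabla U-(n-2)|\mathbb S^{n-1}|U(0)\,\delta_0 ,
\]
where $\delta_0$ is the Dirac mass. Pairing with $Z_j$ yields
\[
\int_{\R^n}g_\theta Z_j=\gamma_2\,\partial_j(\cH\cdot\xi)-(n-2)|\mathbb S^{n-1}|U(0)Z_j(0)=-\partial_jF(\theta).
\]
By \eqref{mult} and \eqref{small},
\begin{equation}\label{cF}
\sum_i\mathsf m_{ij}c_i=\partial_jF(\theta)+\cO(\rho)-\int\kappa\,\frac fh\,Z_j,
\end{equation}
and this may be differentiated in $\theta$. As $F''$ is invertible, the equation $\mathbf c=0$ has a unique solution $\theta_*$ near $\theta_0$ when $|f/h|_{\nu_1}$ is small, and $\theta_*$ has uniformly bounded derivatives. For our $f$ the last term in \eqref{cF} is $\cO(h^{1/2})$. Hence $\theta_*=\theta_0+\cO(\rho)$, and \eqref{rel} gives the expansion of $v$.
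\end{proof}

For $v=v[f]$ we set
\[
W:=p\chi Kv^{p-1},\qquad L:=-\Delta_\zeta-W .
\]
We denote by $D$ the derivative $h\partial_h$ at fixed $(y,\zeta)$, so that
\begin{equation}\label{SD}
S=\alpha D+(1-\alpha)\,\zeta\cdot\nabla_\zeta .
\end{equation}
From now on $U$ and $Z_i$ are evaluated at $\theta_*$.

\begin{lemma}\label{lY}
In Case I there are functions $Y_i$ and $\Xi_i$, $i=0,\dots,n$, with the following properties.
\begin{enumerate}
\item[(a)] $Y_i=\kappa Z_i+\cO(\rho\,\omega)$ and $LY_i=h\,\Xi_i$. Each $\Xi_i$ is a combination of the $U^{p-1}Z_j$ with coefficients $\cO(1)$, and $\int Y_i\Xi_j\,d\zeta=F''_{ij}+O(\rho)$.
\item[(b)] $DY_i=\cO(\rho\,\omega_2)$ and $|D\Xi_i|\le C\rho(1+t)^{-n-2}$.
\item[(c)] $|W-pU^{p-1}|\le C\rho\,t^{-2}$ and $|DW|\le C\rho\,(t-\rho)^{-2}$.
\end{enumerate}
The vectors $Y$ and $\Xi$ take values in $\R\oplus N_yM$ and do not depend on the frame.
\end{lemma}

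\begin{proof}
Let $Y_i:=\partial_{\theta_i}(\kappa U_\theta+h\phi)$ and $\Xi_i:=\sum_j(\partial_{\theta_i}c_j)U^{p-1}Z_j$, evaluated at $\theta_*$. Since $\mathbf c(\theta_*)=0$, differentiating \eqref{proj} and \eqref{cF} gives (a). It also shows that $\partial_{\theta_i}c_j$, like $\theta_*$, differs by $\cO(\rho)$ from a function of $y$ alone. This bounds $D\Xi_i$.

We have $D\kappa=-ht^{2-n}$. By \eqref{SD} and the gradient bound in \eqref{G}, $D\phi$ and $D\partial_\theta\phi$ are $\cO(\omega_1/\kappa)$. So \eqref{rel} gives $Dv=\cO(\rho\,\omega_2)$ and $DY_i=\cO(\rho\,\omega_2)$. Finally,
\begin{gather*}
|W-pU^{p-1}|\le C(ht+\rho+\rho/t)(1+t)^{-4},\\
|DW|\le Cht(1+t)^{-4}+C\rho\,\kappa^{p-2}t^{-1}(1+t)^{-3}.
\end{gather*}
These imply (c), because $\kappa t\ge t-\rho$.
\end{proof}

\section{The approximate solutions}

Let $\mathcal G$ be the inverse of $\mathcal A$ in $\D_\epsilon$ with zero boundary values, and set $\bar\omega:=\omega\,\dist(x,\partial\D)$. The next lemma says that $\mathcal G$ is well approximated by $G$ near $M$.

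\begin{lemma}\label{lgreen}
Let $f=\cO(\nu)$ on $\D_\epsilon$ and $\tilde f=\cO(\nu)$ on $E$, with $f=\tilde f$ for $r\le r_0$. Then
\[
\mathcal Gf=\cO(\bar\omega),\qquad\mathcal Gf-\chi G\tilde f=\cO\big((h+r)^\sigma\bar\omega\big).
\]
\end{lemma}

\begin{proof}
We first claim that, if $0<\gamma<n-2$, $-\Delta\psi=g$ in $\D_\epsilon$ and $\psi=0$ on $\partial\D_\epsilon$, then
\begin{equation}\label{claim}
g=\cO(r^{-\gamma-2})\quad\Longrightarrow\quad\psi=\cO\big(r^{-\gamma}\kappa\,\dist(x,\partial\D)\big).
\end{equation}
Define
\[
\{g\}_\gamma:=\sup_x\,r(x)^\gamma\Big(r(x)^{-N}\int_{B(x,r(x)/4)\cap\D_\epsilon}|g|^{2N}\Big)^{\frac1{2N}} .
\]
The Green function of $\D_\epsilon$ is at most $C|x-x'|^{2-N}$. Since $\gamma+2<n$, we have $\int_{B(x,s)}|g|\le C\{g\}_{\gamma+2}\,s^{N-\gamma-2}$ for $s\ge r(x)/4$. We use H\"older's inequality in $B(x,r(x)/4)$ and sum over dyadic shells outside this ball. This gives $|\psi|\le C\{g\}_{\gamma+2}\,r^{-\gamma}$.

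After rescaling by $r(x)$, the boundary of $\D_\epsilon$ in these balls is uniformly smooth. So the $W^{2,2N}$ estimates yield
\begin{equation}\label{W2}
\sup r^\gamma|\psi|+\sup r^{\gamma+1}|\nabla\psi|+\{\nabla^2\psi\}_{\gamma+2}\le C\{g\}_{\gamma+2}.
\end{equation}

The flows of the admissible fields preserve the family of domains $\D_\epsilon$. Using difference quotients, we see that for any product $X^I$ of such fields, $X^I\psi$ vanishes on $\partial\D_\epsilon$ and
\[
-\Delta X^I\psi=X^Ig+\sum_{|I'|<|I|}P_{I'}X^{I'}\psi .
\]
Here the $P_{I'}$ are operators of order at most two in $x$, with smooth coefficients independent of $\epsilon$. By \eqref{W2} and induction, $|X^I\psi|+r|\nabla X^I\psi|\le Cr^{-\gamma}$. Since $\dist(x,\partial\D_\epsilon)/r$ is comparable to $\kappa\,\dist(x,\partial\D)$, the claim follows.

Now let $\phi:=G\tilde f$ and $\psi:=\mathcal Gf-\chi\phi$. By \eqref{split} and \eqref{G},
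\[
-a^{-1}\Delta(a\psi)=h^{-2}(f-\chi\tilde f)+[\Delta_z,\chi]\phi+\mathcal T(\chi\phi)=\cO\big((1+t)^{2-n}\big).
\]
We apply \eqref{claim} twice.

First, $(1+t)^{2-n}\le Ch^{n-2}r^{\sigma-n}$. The choice $\gamma=n-2-\sigma$ gives the factor $h^{n-2}r^{-\gamma}=r^\sigma t^{2-n}$, which is the required bound for $t\ge1$.

Second, $(1+t)^{2-n}\le t^{-\sigma-1/2}\le Ch^{\sigma+1/2}r^{-9/4}$. The choice $\gamma=\frac14$ gives the factor $h^{\sigma+1/2}r^{-1/4}\le h^\sigma$, which is the required bound for $t\le1$.

This proves the second assertion, and the first follows from \eqref{G}.
\end{proof}

Starting from $g_0:=0$ we define
\[
v_j:=v[\chi g_j],\qquad w_j:=\mathcal G(\chi Kv_j^p+g_j),\qquad g_{j+1}:=Kw_j^p-\chi Kv_j^p .
\]
Then $Kw_j^p-\mathcal Aw_j=g_{j+1}-g_j$.

\begin{proposition}\label{papp}
For each $j\ge0$ these functions are well defined if $\epsilon$ is small. They satisfy $g_j=\cO(h^\sigma\nu)$ and
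\begin{gather}
w_j=\cO(\bar\omega),\qquad w_j\ge c\,\bar\omega,\qquad w_j-\chi v_j=\cO\big((h+r)^\sigma\bar\omega\big),\label{a1}\\
g_{j+1}-g_j=\cO(h^{\sigma+j/2}\nu),\qquad w_{j+1}-w_j=\cO(h^{(j+1)/2}\bar\omega).\label{a2}
\end{gather}
The constants may depend on $j$.
\end{proposition}

\begin{proof}
Assume that $g_j=\cO(h^\sigma\nu)$. Proposition \ref{pfib} and Lemma \ref{lgreen} give the first and third statements in \eqref{a1}. Hence $w_j\ge c\,\omega$ for $r\le r_1$, with some fixed $r_1>0$. The function $a(w_j-\mathcal Gg_j)$ is superharmonic, and $\mathcal Gg_j=O(h^\sigma\bar\omega)$. By comparison with a fixed harmonic function in $\D_{r_1}$ and Hopf's lemma, $w_j\ge c\,\bar\omega$ in $\D_{r_1}$ as well.

For $r\le r_0$ we now have $w_j^p-v_j^p=\cO((h+r)^\sigma\omega^p)$. For $r\ge r_0$ both terms of $g_{j+1}$ are $\cO(\omega^p)$. By \eqref{gain}, $g_{j+1}=\cO(h^\sigma\nu)$. This proves \eqref{a1} for all $j$, and the first part of \eqref{a2} for $j=0$.

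Assume the first part of \eqref{a2} for some $j$, and put $s:=h^{(j+1)/2}$. Proposition \ref{pfib} gives $v_{j+1}-v_j=\cO(s\omega)$. By Lemma \ref{lgreen},
\[
w_{j+1}-w_j=\cO(s\bar\omega),\qquad(w_{j+1}-w_j)-\chi(v_{j+1}-v_j)=\cO\big(s(h+r)^\sigma\bar\omega\big).
\]
For $r\le r_0$ we write $w_{j+1}^p-w_j^p$ and $v_{j+1}^p-v_j^p$ as integrals of the derivative along segments and subtract. Using \eqref{a1} we get $g_{j+2}-g_{j+1}=\cO(s(h+r)^\sigma\omega^p)$. For $r\ge r_0$ each of the two differences obeys this bound separately. By \eqref{gain}, the induction is complete.
\end{proof}

\section{The asymptotic behavior of the small eigenvalues}

Fix $j$, and let $W$, $L$, $Y$, $\Xi$ correspond to $v=v_j$. The linearization of $(\wp_\epsilon)$ at the $j$-th approximate solution is the Dirichlet operator
\[
\mathcal L_\epsilon:=-\Delta-\mathcal W\quad\text{in }\D_\epsilon,\qquad\mathcal W:=ph^{-2}Kw_j^{p-1}\le Ch^{-2}(1+t)^{-4}.
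\]
Throughout this section $\phi$ is an eigenfunction of $\mathcal L_\epsilon$ with $\int|\nabla\phi|^2=1$. Its eigenvalue satisfies $|\lambda|\le\lambda_*$, where $\lambda_*>0$ is fixed in the next lemma.

\begin{lemma}\label{lloc}
If $\lambda_*$ is small enough, independently of $\epsilon$, then
\[
\int_{\D_\epsilon}(\phi^2+r^2|\nabla\phi|^2)\le Ch^\sigma .
\]
\end{lemma}

\begin{proof}
Extend $\phi$ by zero, and let $\psi\in H^1_0(\D)$ solve $-\Delta\psi=|\phi|$. Since $\sigma<\min\{2,n-2\}$, two applications of Hardy's inequality in the normal fibers give
\[
\|r^{-1-\sigma/2}\psi\|_2\le C\|\psi\|_{H^2}\le C\|\phi\|_2 .
\]
Moreover $\|\phi/r\|_2\le C$ and $r^{2+\sigma/2}\mathcal W\le Ch^{\sigma/2}$. As $-\Delta|\phi|\le(\mathcal W+\lambda_*)|\phi|$ in $\D$,
\[
\|\phi\|_2^2\le\int(\mathcal W+\lambda_*)|\phi|\psi\le C\big(h^{\sigma/2}+\lambda_*\|\phi\|_2\big)\|\phi\|_2 .
\]
This bounds $\|\phi\|_2$. To bound the gradient, test the equation with $r^2\phi$ and use $r^2\mathcal W\le C$.
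\end{proof}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and the norm of $L^2(E,d\zeta\,d\mu)$, and $\|\cdot\|_R$ for the norm over $\{t<R\}$. Set $R_0:=2r_0/h$, $\ell:=|\log h|$ and
\begin{gather*}
\varphi:=h^{\frac{n-2}2}\chi\phi/a,\qquad T:=h^2\|\np\varphi\|^2,\qquad\Theta:=T+h^\sigma,\\
[\eta]^2:=h^2\|\np\eta\|_{R_0}^2+h^2\|\eta\|_{R_0}^2+h^\sigma\|\eta/t\|_{R_0}^2 .
\end{gather*}
By Lemma \ref{lloc} and Hardy's inequality, $\|\varphi/t\|\le C$, $[\varphi]^2\le C\Theta$, and
\begin{equation}\label{b1}
h\|\varphi\|+h\|t\nabla_\zeta\varphi\|+h\|r\np\varphi\|\le Ch^{\sigma/2},\qquad\|\nabla_\zeta\varphi\|^2+T=1+o(1).
\end{equation}
By \eqref{a1} we have $e:=h^2\mathcal W-W=\cO(h^\sigma(1+t)^{-2})$ for $r\le2r_0$. From \eqref{split} and Lemma \ref{lloc},
\begin{equation}\label{eqphi}
L\varphi-h^2\operatorname{div}_\parallel(P\np\varphi)=e\varphi+hg,\qquad\|g\|\le Ch^{\sigma/2},
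\end{equation}
where $g$ is supported in $t\le R_0$ and collects the zero order terms and the commutator with $\chi$. Since $P=I+O(r)$, it follows that
\begin{equation}\label{weak}
\big|\langle L\varphi,\eta\rangle+h^2\langle\np\varphi,\np\eta\rangle\big|\le Ch^{\sigma/2}[\eta],\qquad|\langle L\varphi,\eta\rangle|\le C\Theta^{1/2}[\eta].
\end{equation}
Here $\eta$ need not vanish on $t=\rho$, because we only integrate by parts along $M$.

In Case I we decompose, in each fiber,
\[
\varphi=b(y)\cdot Y+\psi,\qquad\int\psi\,U^{p-1}Z_i\,d\zeta=0\quad\text{for all }i .
\]
Thus $b$ is a section of $\R\oplus NM$, and its $L^2(M)$ norm satisfies $\|b\|\le C$. We set $\mathcal F(b,b'):=\int_MF''b\cdot b'\,d\mu$. By Lemma \ref{lY}(a), for every section $b'$,
\begin{equation}\label{test}
\langle L\varphi,b'\cdot Y\rangle=h\langle\varphi,b'\cdot\Xi\rangle=h\langle b\cdot Y,b'\cdot\Xi\rangle=h\mathcal F(b,b')+O(h\rho\|b'\|).
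\end{equation}
We shall also use the following fact. If $\Upsilon=\cO(\omega_2)$ and $\Upsilon'=\cO((1+t)^{-n-2})$, then
\begin{equation}\label{rank}
\Big[\Upsilon\int\varphi\,\Upsilon'd\zeta\Big]\le C\ell\,[\varphi]\le C\ell\,\Theta^{1/2}.
\end{equation}
This follows from the Cauchy--Schwarz inequality, because $\int_{\rho<t<R_0}(1+t^{-2})\omega_2^2\,d\zeta\le C\ell$ for $n\ge4$. Note that the components of $b$ are integrals of the form $\int\varphi\,\Upsilon'd\zeta$.

\begin{lemma}\label{lT}
For small $\epsilon$ we have $T\ge c\,\tau/\ell$. In Case I, moreover, $\|\nabla_\zeta\psi\|^2\le C\ell\,T$.
\end{lemma}

\begin{proof}
\emph{Case II.} By Proposition \ref{pfib},
\begin{equation}\label{WII}
W=pV^{p-1}+\cO(h^{1/2}t^{-2}).
\end{equation}
Let $\Pi$ be the $L^2$-orthogonal projection onto the eigenfunctions with negative eigenvalue of the Dirichlet operator $-\Delta-pV^{p-1}$ in $\{t>1\}$. These span a finite dimensional space and decay exponentially. Since $\Pi$ commutes with rotations, it acts in each fiber and commutes with $\np$. So $[\Pi\varphi]\le C[\varphi]$.

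The quadratic form of this operator is negative definite on the range of $\Pi$ and nonnegative on its kernel. By Kelvin's transform, any finite energy solution of the linearized equation is $O(t^{2-n})$, so the form is nondegenerate by Proposition \ref{pdw}. As the potential term is compact, the form is coercive in $D^{1,2}_0$ on the kernel of $\Pi$. Using \eqref{WII} and \eqref{weak} we get
\[
c\|\nabla_\zeta\varphi\|^2\le\langle L\varphi,\varphi-2\Pi\varphi\rangle\le C\Theta .
\]
Together with \eqref{b1} this gives $T\ge c$.

\emph{Case I.} Extend $\psi$ by zero to $t\le\rho$, and set
\[
\beta:=\int\psi\,U^pd\zeta\Big/\int_{\R^n}U^{p+1},\qquad\tilde\psi:=\psi-2\beta\kappa U .
\]
If $q_0$ is the form of $-\Delta-pU^{p-1}$ in $\R^n$, then in each fiber
\[
q_0(\psi,\psi-2\beta U)=q_0(\psi-\beta U,\psi-\beta U)+(p-1)\beta^2\int U^{p+1}\ge c\int|\nabla\psi|^2 .
\]
By Lemma \ref{lY}(c), and because $\int_{t>\rho}|\nabla(U-\kappa U)|^2\to0$, we deduce
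\[
c\|\nabla_\zeta\psi\|^2\le\langle L\psi,\tilde\psi\rangle=\langle L\varphi,\tilde\psi\rangle-h\langle b\cdot\Xi,\tilde\psi\rangle\le C\ell\,\Theta+Ch\|\nabla_\zeta\psi\| .
\]
In the last step we used \eqref{weak}, and \eqref{rank} for $\varphi-\tilde\psi$. Hence $\|\nabla_\zeta\psi\|^2\le C\ell\,\Theta$.

Suppose that $T\le h$. Then $\|\nabla_\zeta\psi\|=o(1)$, so \eqref{b1} forces $\|b\|\ge c$. Taking $b'=F''b$ in \eqref{test}, and using \eqref{weak} and \eqref{rank}, we obtain
\[
ch\le h\|F''b\|^2\le C\ell\,(T+h^{3/2})+Ch\rho .
\]
So $T\ge ch/\ell$ in any case. In particular $\Theta\le2T$, which completes the proof.
\end{proof}

As a consequence, $h^\sigma=o(T)$. In Case I we also have $h\rho=o(T)$.

\begin{proposition}\label{pmon}
Let $\lambda_1(\epsilon)\le\lambda_2(\epsilon)\le\cdots$ be the eigenvalues of $\mathcal L_\epsilon$. They are locally Lipschitz functions, and $\lambda_i'(\epsilon)\ge1$ for almost every small $\epsilon$ such that $|\lambda_i(\epsilon)|\le\lambda_*$. The required smallness of $\epsilon$ does not depend on $i$.
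\end{proposition}

\begin{proof}
\emph{Step 1: the first variation.} Let $\Phi_s$ be the flow of the spatial part of $S$. It maps $\D_\epsilon$ onto $\D_{e^s\epsilon}$. We identify the corresponding spaces $H^1_0$ by
\[
\phi\mapsto\phi_s:=e^{-s(n-2)/2}\,a\cdot(\phi/a)\circ\Phi_{-s}.
\]
The quadratic forms then depend smoothly on $s$, so the eigenvalues are locally Lipschitz. At a point where $\lambda=\lambda_i$ is differentiable, first order perturbation theory \cite{kato} provides an eigenfunction $\phi$ such that
\[
\epsilon\lambda'\|\phi\|_2^2=\frac d{ds}\Big|_{s=0}\int_{\D_{e^s\epsilon}}\big(|\nabla\phi_s|^2-(\mathcal W+\lambda)\phi_s^2\big),
\]
where $\lambda$ is kept fixed and $\mathcal W$ is evaluated at $e^s\epsilon$.

We write $\int|\nabla\phi_s|^2=\int(a^2|\nabla(\phi_s/a)|^2-a^{-1}\Delta a\,\phi_s^2)$ and change variables by $\Phi_s$. By Lemma \ref{lloc}, the region $r\ge r_0$ and the bounded zero order terms contribute $O(h^\sigma)$. In $r<r_0$ the integral of $|\nabla_z(\phi_s/a)|^2$ does not depend on $s$, while the other terms acquire a factor $e^{2s}$. Since $Sh=\alpha h$, and by \eqref{b1} and the bound on $e$,
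\begin{equation}\label{var}
\epsilon\lambda'\|\phi\|_2^2=2T-\big\langle(SW+2(1-\alpha)W)\varphi,\varphi\big\rangle+o(T).
\end{equation}

It suffices to show that the right-hand side is at least $cT$. Indeed, Lemmas \ref{lloc} and \ref{lT} then give $\epsilon\lambda'\ge ch^{-1/2}/\ell$. In Case II we have $\alpha=1$ and $SV=0$. So, by \eqref{WII}, the right-hand side of \eqref{var} is $2T+o(T)$, and we are done. The remaining steps concern Case I.

\emph{Step 2: a Pohozaev identity.} We multiply \eqref{eqphi} by $\zeta\cdot\nabla_\zeta\varphi+\frac{n-2}2\varphi$ and integrate. The field $\zeta\cdot\nabla_\zeta$ commutes with $\np$, and $\np\varphi=0$ on $t=\rho$. Using \eqref{b1} we find
\[
\rho\int_M\int_{t=\rho}|\partial_t\varphi|^2+\big\langle(\zeta\cdot\nabla_\zeta W+2W)\varphi,\varphi\big\rangle=2T+o(T).
\]
Combining this with \eqref{SD} and \eqref{var} we get
\begin{equation}\label{var2}
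\epsilon\lambda'\|\phi\|_2^2=\alpha\big(2T+\mathcal B(\varphi,\varphi)\big)+o(T),
\end{equation}
where
\[
\mathcal B(\eta,\eta'):=\frac\rho{n-2}\int_M\int_{t=\rho}\partial_t\eta\,\partial_t\eta'-\langle DW\eta,\eta'\rangle .
\]

\emph{Step 3: $\mathcal B(\varphi,\varphi)\ge h\mathcal F(b,b)-o(T)$.} Apply $D$ to $LY=h\Xi$ and to the boundary condition $Y=0$. Since $D\rho=\rho/(n-2)$, this gives
\[
L(DY)=(DW)Y+D(h\Xi),\qquad DY=-\frac\rho{n-2}\partial_tY\ \text{ on }t=\rho .
\]
By Green's formula in the fibers, for $\eta=\varphi$ and for $\eta=b\cdot Y$,
\[
\mathcal B(\eta,b\cdot Y)=\langle\eta,b\cdot D(h\Xi)\rangle-\langle L\eta,b\cdot DY\rangle .
\]
In both cases the first term is $h\mathcal F(b,b)+O(h\rho)$, by Lemma \ref{lY} and \eqref{test}. For $\eta=b\cdot Y$ the second term is $O(h\rho)$. For $\eta=\varphi$ it is $O(\rho\ell T)$, by \eqref{weak}, \eqref{rank} and Lemma \ref{lY}(b).

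The boundary term in $\mathcal B(\psi,\psi)$ is nonnegative. So Lemma \ref{lY}(c), Hardy's inequality in the exterior of a ball, and Lemma \ref{lT} give
\[
\mathcal B(\psi,\psi)\ge-C\rho\|\nabla_\zeta\psi\|^2\ge-C\rho\ell T .
\]
The claim follows from $\mathcal B(\varphi,\varphi)=2\mathcal B(\varphi,b\cdot Y)-\mathcal B(b\cdot Y,b\cdot Y)+\mathcal B(\psi,\psi)$.

\emph{Step 4: $h\mathcal F(b,b)\ge-(\sqrt3+o(1))T$.} Let $R:=h^{-1/3}$. Define $\hat\Pi\varphi=\hat b\cdot Y$ by requiring that, in each fiber, $\hat b\cdot Y$ be the orthogonal projection of $\varphi$ onto the span of the $Y_i$ in $L^2(\rho<t<R)$. The Gram matrix of the $Y_i$ in this space is bounded below. Hence
\[
\|\hat b-b\|\le C\|\psi\|_R\le CR\|\nabla_\zeta\psi\|\le Ch^{-1/3}(\ell T)^{1/2},
\]
and so $h\|\hat b-b\|=o(T)$ by Lemma \ref{lT}. From \eqref{test} we obtain
\begin{equation}\label{hat}
h\mathcal F(b,b)=\langle L\varphi,\hat\Pi\varphi\rangle+o(T).
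\end{equation}

We claim that $\hat\Pi$ has norm at most $\sqrt3+o(1)$ in $L^2(\rho<t<R_0)$. Let $b'\in\R^{n+1}$ and $I:=\int_{t<R}(b'\cdot Y)^2d\zeta\ge c|b'|^2$. We must show that
\[
\int_{R<t<R_0}(b'\cdot Y)^2d\zeta\le(2+o(1))I .
\]
If $n\ge5$, this integral is $o(|b'|^2)$. If $n=4$, then for $t\ge1$
\[
b'\cdot Y=c_*b_0't^{-2}+O\big(|b'|(\rho t^{-2}+t^{-3})\big),
\]
where $c_*>0$ is a constant. Put $X:=|\mathbb S^3|(c_*b'_0)^2\log R$. Then $X\le I+C(XI/\log R)^{1/2}$, so $X\le(1+o(1))I$. The integral over $R<t<R_0$ is at most
\[
(1+o(1))X\frac{\log(R_0/R)}{\log R}+o(|b'|^2)\le(2+o(1))I,
\]
which proves the claim.

Since $Y=\cO(\omega)$, the commutator of $\np$ and $\hat\Pi$ has norm $O(\ell^2)$ in the same space. By \eqref{b1} and Lemma \ref{lT},
\[
h\|\np\hat\Pi\varphi\|_{R_0}\le(\sqrt3+o(1))T^{1/2}+C\ell^2h^{3/4}=(\sqrt3+o(1))T^{1/2}.
\]
Also $[\hat\Pi\varphi]\le C(T^{1/2}+h^{3/4}+h^{3/4}\|\hat b\|)\le CT^{1/2}$. The assertion of this step now follows from \eqref{hat} and the first inequality in \eqref{weak}.

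By Steps 3 and 4, the right-hand side of \eqref{var2} is at least $\alpha(2-\sqrt3-o(1))T$, as required.
\end{proof}

\noindent\textbf{Proof of Theorems \ref{t1} and \ref{t2}.} Fix $m\in\mathbb N$ and an index $j\geq1$ to be chosen below. Let $\mathcal E_m$ be the set of those $\epsilon$ for which $\mathcal L_\epsilon$ has an eigenvalue in $[-\epsilon^{m+N},\epsilon^{m+N}]$.

For $\epsilon\in[s/2,s]$, comparison with the Dirichlet eigenvalues of $\D$ gives $\lambda_i(\epsilon)\ge c\,i^{2/N}-Cs^{-2}$. So at most $Cs^{-N}$ indices $i$ are relevant. By Proposition \ref{pmon}, each of them contributes a set of measure at most $2s^{m+N}$. Summing over dyadic intervals, we see that $\mathcal E_m\cap(0,s)$ has measure $O(s^m)$.

Let $\epsilon\notin\mathcal E_m$ be small. The function $w=w_j+\psi$ solves \eqref{eqw} if
\[
h^2a^{-1}\mathcal L_\epsilon(a\psi)=g_{j+1}-g_j+K\big[(w_j+\psi)^p-w_j^p-pw_j^{p-1}\psi\big].
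\]
We use the norm $\|\psi\|_*:=\sup|\psi|/\bar\omega+\sup(1+t)^{n-2}|\nabla\psi|$. We have
\[
\|\mathcal L_\epsilon^{-1}\|_{L^2\to L^2}\le\epsilon^{-m-N},\qquad\mathcal W\le C\epsilon^{-2},\qquad\bar\omega\ge c\,\epsilon^{n-2}\dist(x,\partial\D_\epsilon).
\]
By elliptic estimates on balls of radius $\epsilon/4$, the inverse of the operator on the left has norm at most $\epsilon^{-m'}$ from $L^\infty$ to $\|\cdot\|_*$. Here $m'$ depends only on $m$ and $N$, provided that $\epsilon$ is small in terms of $j$.

By \eqref{a2} we may choose $j$ so that $|g_{j+1}-g_j|\le\epsilon^{2m'+2}$ for small $\epsilon$. On the ball $\|\psi\|_*\le\epsilon^{m'+1}$ we have $|\psi|\le w_j/2$, and the nonlinear term has Lipschitz constant at most $C\epsilon^{m'+1}$ as a map into $L^\infty$. The contraction principle gives a positive solution $w$, which is classical by elliptic regularity.

Since $w_j-w_1=\cO(h\bar\omega)$, for small $\epsilon$ this solution satisfies
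\begin{equation}\label{close}
|w-w_1|\le h^{1/2}\bar\omega\ \text{ in }\D_\epsilon,\qquad|\np(w-w_1)|\le h^{1/2}(1+t)^{2-n}\ \text{ for }r\le3r_0 .
\end{equation}
These inequalities do not involve $m$. Let $\mathcal E$ be the set of small $\epsilon$ for which there is no positive solution satisfying \eqref{close}. For every $m$ it is contained in $\mathcal E_m$ near the origin, so it is sparse.

The asymptotic behavior of $u_\epsilon=h^{-2/(p-1)}aw$ follows from \eqref{close}, \eqref{a1} and Proposition \ref{pfib}. In Case I recall that $\rho=\epsilon^{1/(n-1)}$.\hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{t3}.} Choose $a$ to be $\Gamma$-invariant. By local uniqueness, all $v_j$ and $w_j$ are then invariant. The Killing fields of $\Gamma$ span the tangent spaces of $M$, and near $M$ each of them is the sum of a horizontal lift and an infinitesimal rotation of the fibers. So an invariant eigenfunction with $|\lambda|\le\lambda_*$ would satisfy $|\np\varphi|\le Ct|\nabla_\zeta\varphi|$. By \eqref{b1} this gives $T\le Ch^\sigma$, contradicting Lemma \ref{lT}.

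Therefore, for all small $\epsilon$, the inverse of $\mathcal L_\epsilon$ on invariant functions has $L^2$ norm at most $1/\lambda_*$. The fixed point argument above can then be carried out among invariant functions.\hfill$\square$

\section{Final remarks}

We now show that the restrictions on $p$ and $\cH$ are necessary for solutions of the kind we have found. Let $p>1$ and let $h=h(\epsilon)$ be any function with $\epsilon\le h\to0$. We say that solutions $u_\epsilon$ of $(\wp_\epsilon)$, defined along a sequence $\epsilon\to0$, form a \emph{layer of width} $h$ if $w=h^{2/(p-1)}u_\epsilon/a$ satisfies
\[
C^{-1}\omega\le w\le C\omega,\qquad|\np w|\le C(1+t)^{2-n}\qquad\text{for }r\le3r_0 .
\]
By \eqref{close} and \eqref{a1}, our solutions form layers.

\begin{proposition}\label{pnec}
If a layer exists, then $p\ge p_*$. If $n\ge4$, $p=p_*$ and there is a layer of width $\epsilon^{\frac{n-2}{n-1}}$, then $\cH$ does not vanish on $M$.
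\end{proposition}

\begin{proof}
Testing \eqref{eqw} with $\chi\kappa$ and using \eqref{split} shows that $\int\chi\kappa\,w^p\,d\zeta\,d\mu$ is bounded. Hence $p>\frac n{n-2}$. Then $r^2u_\epsilon^{p-1}$ is bounded near $M$, and elliptic estimates give $t|\nabla_\zeta w|\le C(1+t)^{2-n}$ for $r\le2r_0$.

Let $\eta\in C^\infty(M)$ be nonnegative. Multiplying \eqref{eqw} by $\eta\chi(\zeta\cdot\nabla_\zeta w+\frac{n-2}2w)$ and integrating by parts, we obtain
\begin{multline*}
\frac\rho2\int_M\eta\int_{t=\rho}|\partial_tw|^2+\Big(\frac n{p+1}-\frac{n-2}2\Big)\int_E\eta\chi Kw^{p+1}\\
+\frac1{p+1}\int_E\eta\,z\cdot\nabla_z(\chi K)\,w^{p+1}=O_\eta\Big(h^2\int_{t<R_0}(1+t)^{4-2n}d\zeta\Big).
\end{multline*}
The right-hand side tends to zero, and so does the third term, by dominated convergence. If $p<p_*$ and $\eta=1$, the second term stays above a positive constant. This is impossible, since the first term is nonnegative.

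Let $p=p_*$ and $n\ge4$. The first term is at least $c\rho^{n-2}\int_M\eta$, the second one vanishes, and $|z\cdot\nabla_z(\chi K)|\le C(r|\cH|+r^2)$. So
\[
\rho^{n-2}\int_M\eta\le Ch\int_M\eta\,|\cH|+O_\eta(h^2|\log h|),
\]
with $C$ independent of $\eta$. For $h=\epsilon^{\frac{n-2}{n-1}}$ we have $\rho^{n-2}=h$. Dividing by $h$ and letting $\epsilon\to0$ we conclude that $|\cH|\ge1/C$ on $M$.
\end{proof}

This proposition does not exclude solutions of some other shape when $\cH$ has zeros.

Two further questions remain open. The first is whether solutions also exist at the resonant radii $\epsilon\in\mathcal E$. The second is the case $n=3$, $p=5$, $k\ge1$ without symmetries. At $p=p_*$ our iteration needs $\sigma>1$, whereas Lemma \ref{lgreen} needs $\sigma<n-2$. So for $n=3$ the region far from $M$ can no longer be treated as a perturbation. For $k=0$ this is already visible in \cite{cfp}, where the Robin function of the domain enters the reduced energy exactly when $n=3$.

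\end{document}
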